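# Absence of hysteresis in binary gas convection with a strong Dufour effect

Claude

*Autonomous unpublished manuscript*

The onset of convection in a binary mixture between rigid, impermeable, isothermal plates is studied with the untruncated three-dimensional field equations. For every separation ratio $0<|\psi|<1$, a sufficiently large Dufour number $Q$ is proved to make the conductive state globally stable up to and including the stationary threshold. The required $Q$ does not depend on the lateral size of the layer. Above threshold, rolls bifurcate forwards, and the mean convective heat current of every solution vanishes at least linearly as the threshold is approached. The same holds for gas parameters near the curve $Q\psi=1$. For arbitrary parameters, the width of a possible hysteresis interval is bounded in closed form.

## I. INTRODUCTION

Temperature and concentration in a binary mixture are coupled by the Soret effect, measured by the separation ratio $\psi$, and by its Onsager reciprocal, the Dufour effect, measured by $Q$. For $\psi<0$, heating from below builds up a stabilizing concentration layering that convection can mix away. This causes hysteresis and traveling waves (TWs) at onset. The Dufour effect can compete with this mechanism in gases, where the Lewis number $L$ and the Prandtl number $\sigma$ are of order one.

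The linear problem was treated in Refs. [2–4]. Hollinger and Lücke [1] extended the exact stationary analysis of Lee, Lucas, and Tyler [3] and then studied nonlinear states. With an eight-mode model of straight rolls, checked against selected simulations, they found that increasing $Q$ turns the backwards stationary bifurcation into a forwards one and shrinks the range of TWs. Later nonlinear studies mostly discarded the Dufour effect [5]. Liu and Ahlers [6] found it to be weak in six gas mixtures with $\psi>0$.

A forwards roll branch does not exclude three-dimensional, localized, or time-dependent convection below threshold. That requires a global stability proof. The energy method provides one for pure fluids, whose linearization is symmetric, but for mixtures it generally stops short of the linear threshold [7]. We are not aware of an earlier sharp result for Soret–Dufour convection between rigid impermeable plates.

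Here we show that the departure from symmetry is measured by

$$\delta=\frac{1-Q\psi}{\sqrt{LQ}\,(1+\psi)(1+Q\psi^2)},\tag{1.1}$$

and that hysteresis is *exactly* absent for small $|\delta|$. In particular, there is an absolute constant $C_*$ such that for $0<|\psi|<1$ and

$$Q\ \ge\ \frac1{\psi^2}\max\left\{\frac{C_*}{L(1+\psi)^2},\ \frac1\sigma\right\}\tag{1.2}$$

every perturbation decays for all Rayleigh numbers up to the stationary threshold $R_c$, in periodic cells of any size and shape. The constant $C_*$ is not evaluated.

The proof uses a nonquadratic Lyapunov functional. Supplementing the energy by a low-rank quadratic term and a cubic coupling to a mean mode is an idea of Goulart and Chernyshenko, developed by Fuentes et al. and by Darrow, Carlson, and Goluskin [8]. Their computer-aided constructions treat shear flows of fixed period, well below linear instability. We localize such terms in space and let them saturate at large amplitude. This allows us to reach a neutral threshold uniformly in the cell and in the singular limit $Q\to\infty$. We also borrow mode filters and weighted norms from modulation theory [9], and a boundary-layer profile from the background method [10].

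Section II introduces the equations and a symmetrizing change of variables. Section III gives the explicit bound on hysteresis. The main result is stated and proved in Sec. IV, compared with the model of Ref. [1] in Sec. V, and summarized in Sec. VI. An appendix proves the variational inequalities used on the way.

## II. SYSTEM

### A. Equations

In the units of Ref. [1], let $\mathbf u=(u_1,u_2,w)$, $\theta$, and $\zeta+\psi\theta$ be the deviations of velocity, temperature, and concentration from the conductive state. With $n=1+Q\psi^2$ they obey $\nabla\cdot\mathbf u=0$ and

$$(\partial_t+\mathbf u\cdot\nabla)\mathbf u=-\nabla P+\sigma\nabla^2\mathbf u+\sigma[(1+\psi)\theta+\zeta]\mathbf e_z,\tag{2.1a}$$
$$(\partial_t+\mathbf u\cdot\nabla)\theta=Rw+\nabla^2\theta-LQ\psi\nabla^2\zeta,\tag{2.1b}$$
$$(\partial_t+\mathbf u\cdot\nabla)\zeta=Ln\nabla^2\zeta-\psi\nabla^2\theta .\tag{2.1c}$$

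At the plates $z=\pm\frac12$ one has $\mathbf u=0$ and $\theta=\partial_z\zeta=0$. We take $R,L,\sigma,Q>0$ and $\psi>-1$.

All fields are periodic in the lateral position $\mathbf x$, with an arbitrary cell $\mathbb T$. Brackets $\langle\cdot\rangle$ denote volume averages. The conserved mean $\langle\zeta+\psi\theta\rangle$ is zero.

### B. Rescaled fields

We introduce

$$\lambda^2=Rn(1+\psi),\quad \eta=\frac1{\sigma n},\quad \mu=\frac1{Ln},\quad \nu=\frac\psi n\sqrt{\frac QL},\quad \beta=\frac1{(1+\psi)\sqrt{LQ}},\tag{2.2}$$

and put $t_{\rm old}=nt$, $\mathbf u_{\rm old}=\mathbf u/n$, $\theta_{\rm old}=R\theta/\lambda$, and $\zeta=R\xi/(\lambda\sqrt{LQ})$. Equation (2.1a) and the combinations $n\,$(2.1b)$+Q\psi\,$(2.1c) and $\psi\,$(2.1b)$+$(2.1c) become

$$\eta(\partial_t+\mathbf u\cdot\nabla)\mathbf u=-\nabla P+\nabla^2\mathbf u+\lambda(\theta+\beta\xi)\mathbf e_z,\tag{2.3a}$$
$$(\partial_t+\mathbf u\cdot\nabla)(\theta+\nu\xi)=\nabla^2\theta+\lambda w,\tag{2.3b}$$
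$$(\partial_t+\mathbf u\cdot\nabla)(\nu\theta+\mu\xi)=\nabla^2\xi+\lambda\nu w .\tag{2.3c}$$

We write $h=\theta+\nu\xi$. The parameters satisfy

$$\mu-\nu^2=\frac1{Ln^2}>0,\qquad \beta-\nu=\delta,\qquad \nu\beta=\frac{\psi}{Ln(1+\psi)}=:p .\tag{2.4}$$

Here $p$ is the scaling variable of Refs. [1,3]. The accompanying scale factor is $S=n(1+\psi)(1+p)$, so that $RS=\lambda^2(1+p)$.

### C. Energy balance

For $X=(\mathbf u,\theta,\xi)$ let $MX=(\eta\mathbf u,\,h,\,\nu\theta+\mu\xi)$ and

$$m(X,Y)=\langle MX\cdot Y\rangle,\qquad d(X,Y)=\langle\nabla X:\nabla Y\rangle,$$
$$a_\lambda(X,Y)=d(X,Y)-\lambda\langle(\theta+\beta\xi)w_Y+w(\theta_Y+\nu\xi_Y)\rangle .\tag{2.5}$$

The form $m$ is symmetric and positive definite, with $m(X,X)\ge\langle h^2\rangle$. The form $a_\lambda$ is symmetric when $\delta=0$. The field equations read

$$m(\partial_tX,Y)=-a_\lambda(X,Y)-\langle(\mathbf u\cdot\nabla MX)\cdot Y\rangle\tag{2.6}$$

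for all smooth $Y$ with solenoidal velocity and with $\mathbf u_Y=0$, $\theta_Y=0$ at the plates.

Advection conserves $E=m(X,X)$. By a *solution* we mean a Leray–Hopf solution: a weakly continuous $X\in L^\infty_{\rm loc}L^2\cap L^2_{\rm loc}H^1$ that obeys (2.6) and

$$\tfrac12\dot E\le-a_\lambda(X,X).\tag{2.7}$$

Such inequalities are understood in integrated form, starting from $t=0$ or from almost any later time. Every classical solution qualifies. Solutions exist for all finite-energy data by the usual Galerkin construction [11].

### D. Order parameters

We use the dissipation $D=d(X,X)$ and the Nusselt number $N$. In a fixed cell, Poincaré's inequality and $\langle\nu\theta+\mu\xi\rangle=0$ give $E\le C_{\mathbb T}D$.

By (2.3b), the lateral and temporal mean of $wh-\partial_z\theta$ does not depend on $z$. Equating its value at the plates with its vertical average gives

$$N-1=\limsup_{t\to\infty}\frac1{\lambda t}\int_0^t\langle wh\rangle\,dt' ,\tag{2.8}$$

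which we also take as the definition for weak solutions.

## III. SCALING BEHAVIOUR OF THE ENERGY STABILITY THRESHOLD

We expand $X=\sum_{\mathbf k}X_{\mathbf k}(z)e^{i\mathbf k\cdot\mathbf x}$. The forms (2.5) then split into sums over $\mathbf k$. Their terms are denoted by the same letters and are antilinear in the second argument. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(-\frac12,\frac12)$.

For $k=|\mathbf k|>0$, let $G_D$ and $G_N$ be the inverses of $k^2-\partial_z^2$ with Dirichlet and Neumann conditions. For $w$ with $w=w'=0$ at the plates, define

$$\|w\|_k^2=\frac{\|w''-k^2w\|^2}{k^2},\qquad q_k(w;p)=\frac{(w,G_Dw)+p\,(w,G_Nw)}{\|w\|_k^2},\tag{3.1}$$

and let $\gamma(k,p)=\sup_wq_k(w;p)$ and $\Gamma(p)=\sup_k\gamma(k,p)$. By incompressibility, $\|w\|_k^2$ is the poloidal part of the viscous dissipation.

A stationary neutral mode of (2.3) has

$$\theta=\lambda G_Dw,\qquad \xi=\lambda\nu G_Nw,\qquad k^{-2}(\partial_z^2-k^2)^2w=\lambda^2(G_D+pG_N)w .$$

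The marginal curve and its minimum are therefore

$$R_{stab}(k)=\frac1{n(1+\psi)\gamma(k,p)},\qquad R_c=\frac1{n(1+\psi)\Gamma(p)} .\tag{3.2}$$

For $p>-1$, $(1+p)/\Gamma(p)$ is the scaling function $\widetilde R_c(p)$ tabulated in Ref. [1]. For a pure fluid, $1/\Gamma(0)=1707.76$, attained at $k_c^0=3.116$ [12].

With $p_+=\max(p,0)$, the Appendix shows that

$$0\le(w,G_Dw)\le(w,G_Nw)\le\|w\|_k^2/720,\tag{3.3a}$$
$$(w,G_Nw)\le\|w\|_k^2/4675\qquad\text{if }\textstyle\int w\,dz=0,\tag{3.3b}$$
$$\gamma(k,p)\le\min\left\{\frac{p_+}{720}+\frac{k^2}{\pi^6},\ \frac{1+p_+}{k^4}\right\}.\tag{3.3c}$$

For real $y$, the Cauchy–Schwarz inequality gives

$$|(w_{\mathbf k},\theta_{\mathbf k}+y\xi_{\mathbf k})|\le\tfrac12\,q_k(w_{\mathbf k};y^2)^{1/2}\,d(X_{\mathbf k},X_{\mathbf k}).\tag{3.4}$$

The production term in $a_\lambda(X,X)$ is $2\lambda\langle w(\theta+y\xi)\rangle$ with $y=(\nu+\beta)/2$. For this value $y^2=p+\delta^2/4=:\bar p$, so

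$$\mathrm{Re}\,a_\lambda(X_{\mathbf k},X_{\mathbf k})\ge\left[1-\lambda\,q_k(w_{\mathbf k};\bar p)^{1/2}\right]d(X_{\mathbf k},X_{\mathbf k}).\tag{3.5}$$

At $\mathbf k=0$, $w$ vanishes and $a_\lambda=d$.

By (3.3a), $\gamma$ and $\Gamma$ are nondecreasing in $p$, with Lipschitz constant $1/720$. Together with (2.7) and (3.5), this proves the following.

*For all parameters and all cells, every solution decays to conduction if $R<R_E$, where*

$$R_E=\frac1{n(1+\psi)\,\Gamma(p+\delta^2/4)},\qquad 0\le\frac1{R_E}-\frac1{R_c}\le\frac{(1-Q\psi)^2}{2880\,LQ\,(1+\psi)(1+Q\psi^2)} .\tag{3.6}$$

The scaling function of the linear theory thus also confines all subcritical convection and all oscillatory instabilities below $R_c$. On the curve $Q\psi=1$ one has $R_E=R_c$. Off that curve a gap remains, which we now close for small $|\delta|$.

## IV. GLOBAL STABILITY UP TO THE STATIONARY THRESHOLD

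Let $R_{\mathbb T}\ge R_c$ be the minimum of $R_{stab}(k)$ over the wave vectors of the cell, and let $\epsilon=\max(0,R/R_{\mathbb T}-1)$.

**Main result.** *For each $\Lambda\ge1$ there are positive constants $\delta_0,\epsilon_0,c,C$, depending only on $\Lambda$, with the following properties. Assume*

$$\eta\le\Lambda,\qquad\mu\le\Lambda,\qquad\nu^2\le\tfrac12,\qquad|\delta|\le\delta_0,\qquad RS\le1900 .\tag{4.1}$$

*Then, in every cell:*

*(a) If $R\le R_{\mathbb T}$, every solution satisfies $E(t)\le2E(0)$ and $E(t)\to0$.*

*(b) If $\epsilon\le\epsilon_0$, every solution satisfies $N-1\le C\epsilon$ and*

$$\frac1t\int_0^tD\,dt'\le C\left[\epsilon+\sqrt{E(0)/t}+E(0)/t\right].\tag{4.2}$$

*(c) If $R_{\mathbb T}S<1900$, stationary rolls bifurcate forwards at $R_{\mathbb T}$. Sufficiently near the bifurcation point they obey $c\epsilon\le N-1\le C\epsilon$.*

We take $\delta_0\le1/100$, so that $-10^{-4}\le p\le0.51$. From (3.3a) and the pure-fluid value one then finds $R_{stab}(k_c^0)\,S\le1709$. The last condition in (4.1) therefore admits all $R\le1.1R_c$. It also admits a neighbourhood of $R_{\mathbb T}$ in every cell that contains $k_c$ or $k_c^0$.

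For $0<|\psi|<1$ one has $|1-Q\psi|\le n/|\psi|$, and hence $\delta^{-2}\ge LQ\psi^2(1+\psi)^2$. Also $\nu^2<\mu\le1/(LQ\psi^2)$ and $\eta\le1/(\sigma Q\psi^2)$. Thus (1.2) implies the first four conditions in (4.1), with $\Lambda=1$ and $C_*=\delta_0^{-2}$.

For gases with $L,\sigma\ge\frac12$, the first three conditions hold for all $Q$ and $\psi$ with $\Lambda=2$, because $\nu^2\le1/(4L)$. The result then also covers a neighbourhood of $Q\psi=1$.

In the proof, $c$ and $C$ depend only on $\Lambda$, and $\delta_0$ is decreased finitely many times.

### A. Critical modes

Put $\tau_k^2=\lambda^2\gamma(k,p)=R/R_{stab}(k)$, and call $\{\mathbf k:\tau_k^2\ge0.9\}$ the *band*. By (3.3c) and (4.1), $\tau_k^2\le0.892+Ck^2$ and $\tau_k^2\le C/k^4$. The band thus lies in a fixed annulus $c\le k\le C$.

In the band let $\lambda_k=\lambda/\tau_k$. Then $\lambda_k^2(1+p)\le1900/0.9$, and (3.3a,b) give

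$$\lambda_k^2\,q_k(w;p)\le\lambda_k^2\,q_k(w;\bar p)\le0.46\qquad\text{if }\textstyle\int w\,dz=0.\tag{4.3}$$

This constraint has codimension one, whereas $\lambda_k^2\gamma(k,p)=1$. By the min–max principle, $\gamma$ is a simple eigenvalue and its eigenfunction $w_k$ has nonzero mean. Reflection symmetry then forces $w_k$ to be even in $z$.

Define

$$\Phi=\left(\frac{i\mathbf k\,w_k'}{k^2},\ w_k,\ \lambda_kG_Dw_k,\ \lambda_k\nu G_Nw_k\right),\qquad \Phi^\sharp=(\mathbf 0,\,0,\,\lambda_kG_Nw_k),$$

with $w_k$ real, $\int w_k\,dz>0$, and $m(\Phi,\Phi)=1$. Further let

$$\Xi=\frac{\Phi^\sharp-m(\Phi,\Phi^\sharp)\,\Phi}{1+\delta\,m(\Phi,\Phi^\sharp)},\qquad\Psi=\Phi+\delta\,\Xi .$$

The vector $\Psi$ is proportional to $\Phi+\delta\Phi^\sharp$, which is $\Phi$ with $\nu$ replaced by $\beta$ in its last component. Substitution into (2.5) gives

$$a_{\lambda_k}(\Phi,\cdot)=0,\qquad a_{\lambda_k}(\cdot,\Psi)=0,\qquad m(\Phi,\Psi)=1,\qquad m(\Phi,\Xi)=0 .\tag{4.4}$$

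These objects are controlled uniformly, even as $Q\to\infty$. Indeed, the eigenvalue problem involves only $k$ and $p$, and a simple eigenfunction depends smoothly on them. The $h$-component $h_k$ of $\Phi$ satisfies

$$(w_k,h_k)=\lambda_k\left[(w_k,G_Dw_k)+\nu^2(w_k,G_Nw_k)\right]>0 .$$

Since $m(\Phi,\Phi)\ge\|h_k\|^2$, the normalization remains regular at $\eta=0$ and at $\mu=\nu^2$. With these limits included, the parameters and the band form a compact set. For small $\delta_0$, each derivative of $\Phi,\Psi,\Xi$ in $\mathbf k$ and $z$ is therefore uniformly bounded, and $(w_k,h_k)\ge c$.

### B. Linear stability analysis

We first show that, in the band,

$$\mathrm{Re}\,a_{\lambda_k}(Y,Y)\ge c\,d(Y,Y)\qquad\text{if }m(Y,\Psi)=0 .\tag{4.5}$$

Write $Y=Y_0+y\Phi$, where the $w$-component of $Y_0$ has zero mean. Then $y=-m(Y_0,\Psi)$, so $|y|^2\le C\,d(Y_0,Y_0)$. By (4.4),

$$a_{\lambda_k}(Y,Y)=a_{\lambda_k}(Y_0,Y_0)-\delta\,\bar y\,a_{\lambda_k}(Y_0,\Xi).$$

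By (3.5) and (4.3), the real part is at least $(0.3-C|\delta|)\,d(Y_0,Y_0)$. This proves (4.5).

Next choose smooth functions $\chi,\tilde\chi$ of $\tau_k^2$ with values in $[0,1]$. Let $\tilde\chi$ rise from 0 to 1 on $[0.91,0.92]$, and let $\chi$ do so on $[0.93,0.95]$. Both vanish outside the band. Define real fields $A(\mathbf x)$ and $B(\mathbf x)$, and a splitting of $X$, by

$$A_{\mathbf k}=\chi\,m(X_{\mathbf k},\Psi),\quad B_{\mathbf k}=\tilde\chi\,m(X_{\mathbf k},\Xi),\quad X^c_{\mathbf k}=A_{\mathbf k}\Phi,\quad X^s=X-X^c.\tag{4.6}$$

Put $D_s=d(X^s,X^s)$. By (4.4), $B$ depends only on $X^s$.

Equation (2.6) gives $\dot A=\mathcal L_A+\mathcal N_A$ and $\dot B=\mathcal L_B+\mathcal N_B$, where $\mathcal L$ denotes the linear and $\mathcal N$ the advective contribution. We claim that

$$a_\lambda(X,X)-\delta\langle B\mathcal L_A+A\mathcal L_B\rangle\ge c_1D_s-\epsilon D,\qquad c_1=c_1(\Lambda)>0 .\tag{4.7}$$

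The left side is the sum over $\mathbf k$ of $\mathrm{Re}\,a_\lambda(X_{\mathbf k},U_{\mathbf k})$, where

$$U_{\mathbf k}=X_{\mathbf k}+\delta\chi B_{\mathbf k}\Psi+\delta A_{\mathbf k}\Xi .$$

There are two cases.

(i) Let $\tau_k^2\le0.95$ or $\mathbf k=0$. By (3.5) and the Lipschitz bound on $\gamma$, the term is at least $(0.02-C|\delta|)\,d(X_{\mathbf k},X_{\mathbf k})$. This controls $d(X^s_{\mathbf k},X^s_{\mathbf k})$.

(ii) Let $\tau_k^2>0.95$. Then $\chi=1$, $m(X^s_{\mathbf k},\Psi)=0$, and $U_{\mathbf k}=X^s_{\mathbf k}+(A_{\mathbf k}+\delta B_{\mathbf k})\Psi$. Since $a_\lambda=(1-\tau_k)d+\tau_ka_{\lambda_k}$, Eq. (4.4) turns the term into

$$(1-\tau_k)[1+O(\delta)]\,d(X_{\mathbf k},X_{\mathbf k})+\tau_k\,\mathrm{Re}\,a_{\lambda_k}(X^s_{\mathbf k},X^s_{\mathbf k}).$$

Now (4.5) and $\tau_k-1\le\epsilon/2$ complete the proof of (4.7).

For $R\le R_{\mathbb T}$, the quadratic form $\frac12E+\delta\langle AB\rangle$ is thus nonincreasing under the linearized dynamics. It is positive definite for small $\delta_0$, so no oscillatory instability precedes the stationary one. Advection does not conserve this form, however, and its contribution has to be controlled at arbitrary amplitude.

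### C. Local amplitudes and the mean mode

For $\ell\ge1$ let

$$K(\mathbf x)=\frac{\ell^2}{\pi(\ell^2+|\mathbf x|^2)^2},\qquad\int K=1,\qquad|\nabla K|\le\frac{2K}\ell .$$

With convolution over the plane, define local amplitudes $\alpha,s\ge0$ by

$$\alpha^2=K*A^2,\qquad s^2=K*\int|\nabla X^s|^2dz .\tag{4.8}$$

Then $\langle\alpha^2\rangle=\langle A^2\rangle$ and $\langle s^2\rangle=D_s$.

Let $T$ be a smooth Fourier multiplier supported in the band. Its kernel decays faster than any power. For fixed $\mathbf x$, the weight $\varrho(\mathbf y)=K(\mathbf x-\mathbf y)^{1/2}$ satisfies

$$\left|\frac{\varrho(\mathbf y)}{\varrho(\mathbf y')}-1\right|\le\frac{|\mathbf y-\mathbf y'|+|\mathbf y-\mathbf y'|^2}{\ell}.$$

Young's convolution inequality therefore gives

$$\|\varrho\,TA-T(\varrho A)\|_{L^2(\mathbb R^2)}\le\frac C\ell\,\|\varrho A\|_{L^2(\mathbb R^2)}=\frac C\ell\,\alpha(\mathbf x),\tag{4.9}$$

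with $C$ independent of $\ell$. Since $X^c$ is obtained from $A$ by the multiplier $\tilde\chi\Phi$, it follows that

$$K*\int\left(|X^c|^2+|\nabla X^c|^2\right)dz\le C\alpha^2 .\tag{4.10}$$

#### 1. Feedback on the mean profile

Let $\varphi(z)=z-z(2z)^{2j}$, which is odd and vanishes at the plates. As the integer $j$ grows, $1-\varphi'$ is a probability density that concentrates at the plates. There $w_kh_k$ vanishes, with uniformly bounded slope. Since $(w_k,h_k)\ge c$, we can fix $j$ so that

$$\int\varphi'\,w_kh_k\,dz\ge c_0>0\tag{4.11}$$

throughout the band. The local mean mode is

$$Z=K*\int\varphi\,h\,dz .$$

Its forcing by the critical fields is

$$J=-K*\!\int\varphi\,\mathbf u^c\!\cdot\!\nabla h^c\,dz=K*\!\int\varphi'w^ch^c\,dz-\sum_{i=1,2}\partial_iK*\!\int\varphi\,u_i^ch^c\,dz .$$

The last sum is $O(\alpha^2/\ell)$ by (4.10). In the first term we use (4.9) to move $\varrho$ inside the multipliers $\tilde\chi w_k(z)$ and $\tilde\chi h_k(z)$. Plancherel's identity and (4.11) then give

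$$J\ge c_0\|\tilde\chi(\varrho A)\|_{L^2(\mathbb R^2)}^2-C\alpha^2/\ell\ge(c_0-C/\ell)\,\alpha^2 .$$

The second step uses $\tilde\chi A=A$ and (4.9) again. We now fix $\ell$ so large that

$$J\ge\tfrac12c_0\,\alpha^2 .\tag{4.12}$$

#### 2. Remainders

With $\ell$ fixed, all the multiplier kernels and their derivatives are bounded by $CK$. We obtain the pointwise estimates

$$|A|\le C\alpha,\qquad|B|+|Z|\le Cs,\qquad|\mathcal L_A|+|\mathcal L_B|\le C(\alpha+s),\tag{4.13a}$$
$$|\mathcal N_A|+|\mathcal N_B|\le C(\alpha s+s^2),\tag{4.13b}$$
$$|\dot Z-J|\le C(s+\alpha s+s^2).\tag{4.13c}$$

For (4.13a), the bound on $A$ follows from $A=\tilde\chi A$. The multipliers vanish near $\mathbf k=0$, so their kernels are lateral divergences of rapidly decaying kernels. One integration by parts therefore replaces any undifferentiated field by its gradient. Together with (4.10), this bounds $B$, $\mathcal L_A$, and $\mathcal L_B$. In $Z$, the even field $h^c$ drops out, and $\int\varphi\,dz=0$ lets $\partial_zh^s$ control the rest.

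For (4.13b), note that $X^c$, $\Psi$, and $\Xi$ have odd lateral velocities and even $w,\theta,\xi$. The field $\mathbf u^c\cdot\nabla MX^c$ has the opposite parity, so its contribution vanishes on integration over $z$. The remaining terms are bounded by

$$C\,K*\int\left(|\mathbf u^s||\nabla X^c|+|\mathbf u^c||\nabla X^s|+|\mathbf u^s||\nabla X^s|\right)dz .$$

Now apply (4.10), and Poincaré's inequality in $z$ to $\mathbf u^s$.

For (4.13c), test (2.6) with $\mathbf u_Y=0$, $\xi_Y=0$, and $\theta_Y$ equal to the periodization of $\varphi(z)K(\mathbf x-\cdot)$. By parity, the linear terms contain only $\theta^s$ and $w^s$, and they are $O(s)$. The advective terms other than $J$ are bounded as in (4.13b).

### D. Lyapunov functional

Let $f=\tanh$ and $\omega=(1+A^2)^{1/2}$. With a small constant $\kappa>0$ to be chosen, define

$$V=\tfrac12E+\delta\langle f(A)f(B)\rangle-\kappa\langle F\rangle,\qquad F(A,Z)=\frac{A^2}{\omega}\,f\!\left(\frac Z\omega\right).\tag{4.14}$$

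At small amplitude, the second term is the quadratic correction of Sec. IV B, and the third is the cubic coupling $A^2Z$ to the mean mode.

One has $|f(A)f(B)|\le|AB|$ and $|F|\le|AZ|$. Also $\langle A^2+B^2+Z^2\rangle\le CE$, by the Cauchy–Schwarz inequality for $m$ and by $\langle h^2\rangle\le E$. For small $\kappa$ and $\delta_0$, therefore,

$$\tfrac13E\le V\le\tfrac23E .\tag{4.15}$$

The fields $A,B,Z$ are absolutely continuous in time, so the chain rule applies also to weak solutions.

We use the abbreviations $\Theta=\min(\alpha,\alpha^2)$ and $W(y)=y^2/(1+y)$. The function $W$ is increasing and convex on $y\ge0$, and $\Theta^2\le2W(\alpha^2)$. Jensen's inequality gives

$$\langle\Theta^2\rangle\le2\mathcal W,\qquad\mathcal W:=\langle W(A^2)\rangle .\tag{4.16}$$

By treating $\alpha\le1$ and $\alpha\ge1$ separately, one also finds

$$[\min(\alpha,1)+\min(s,1)]\,(\alpha s+s^2)\le3(\Theta s+s^2).\tag{4.17}$$

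#### 1. The quadratic correction

The difference $\partial_t[f(A)f(B)]-B\mathcal L_A-A\mathcal L_B$ equals

$$[f'(A)f(B)-B]\,\mathcal L_A+[f(A)f'(B)-A]\,\mathcal L_B+f'(A)f(B)\,\mathcal N_A+f(A)f'(B)\,\mathcal N_B .$$

Each square bracket is bounded by $C(|A|+|B|)\min(1,A^2+B^2)$. By (4.13a), the first two terms are thus at most

$$C(\alpha^2+s^2)\min(1,\alpha^2+s^2)\le C(\Theta^2+s^2).$$

The last two terms are at most $C(\Theta s+s^2)$, by (4.13a,b) and (4.17). Hence

$$\left|\frac d{dt}\langle f(A)f(B)\rangle-\langle B\mathcal L_A+A\mathcal L_B\rangle\right|\le C(\mathcal W+D_s).\tag{4.18}$$

#### 2. The mean-mode term

The partial derivatives of $F$ are

$$F_Z=\frac{A^2}{\omega^2}f'\!\left(\frac Z\omega\right)\ge0,\qquad F_A=\frac{2A+A^3}{\omega^3}f\!\left(\frac Z\omega\right)-\frac{A^3}{\omega^3}\,\frac Z\omega f'\!\left(\frac Z\omega\right).$$

By (4.12) and (4.13a), $J\ge cA^2$. Since $f'(y)\ge1-y^2$,

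$$F_ZJ\ge c\,\frac{A^4}{\omega^2}\left(1-\frac{Z^2}{\omega^2}\right)\ge c\,W(A^2)-Cs^2 .$$

Furthermore, $F_Z\le C\min(\alpha^2,1)$. Because $|f(y)|$ and $|yf'(y)|$ are at most $\min(|y|,1)$, we also have $|F_A|\le C\min(\alpha,1)\min(s,1)$. Equations (4.13) and (4.17) then give

$$|F_Z(\dot Z-J)|+|F_A\dot A|\le C(\Theta s+s^2).$$

Averaging, and absorbing $\Theta s$ with Young's inequality and (4.16), we obtain

$$\frac d{dt}\langle F\rangle\ge c_2\mathcal W-CD_s,\qquad c_2=c_2(\Lambda)>0 .\tag{4.19}$$

#### 3. The balance

Equations (2.7), (4.7), (4.18), and (4.19) combine to

$$\dot V\le-(c_1-C\kappa-C|\delta|)\,D_s-(c_2\kappa-C|\delta|)\,\mathcal W+\epsilon D .$$

We fix first $\kappa$ and then $\delta_0$ so that both brackets have positive lower bounds.

Finally, $D\le C(D_s+\langle A^2\rangle)$. The inequalities $W(y)\le y$, $W(2y)\le4W(y)$, and Jensen's inequality imply $W(D)\le C(D_s+\mathcal W)$. Thus

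$$\boxed{\ \dot V\le-c_3\left[D_s+\frac{D^2}{1+D}\right]+\epsilon D\ }\tag{4.20}$$

with $c_3>0$ depending only on $\Lambda$. The size of the cell has entered none of the estimates.

### E. Nonlinear convective states

#### 1. At and below threshold

For $\epsilon=0$, Eqs. (4.15) and (4.20) give $E(t)\le2E(t_0)$ for $t\ge t_0$, where $t_0$ is zero or almost any later time. They also give $\int_0^\infty W(D)\,dt<\infty$.

There is hence a sequence of such starting times along which $D\to0$. Along it $E\le C_{\mathbb T}D\to0$, and so $E(t)\to0$. This proves (a).

#### 2. Arbitrary states above threshold

Let $\bar D$ be the mean of $D$ over $[0,t]$. Integrating (4.20) and using Jensen's inequality gives

$$c_3W(\bar D)\le\epsilon\bar D+E(0)/t .$$

Take $\epsilon_0=c_3/4$. Since $W(y)\ge\frac12\min(y,y^2)$, Eq. (4.2) follows.

By (3.4), $|\langle wh\rangle|\le CD$. If $\epsilon>0$, then $\lambda^2\ge1/\Gamma(p)\ge c$, and (2.8) gives $N-1\le C\epsilon$. If $\epsilon=0$, then $\bar D\to0$ and $N=1$. This proves (b).

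#### 3. Stationary rolls

Among the wave vectors of the cell that attain $R_{\mathbb T}$, choose a longest one, $\mathbf k$. None of its harmonics is then neutral. Consider mirror-symmetric fields of $(\mathbf k\cdot\mathbf x,z)$, without flow along the roll axis and with zero mean concentration.

In this class, with scalar product $d$, the stationary problem is a smooth compact perturbation of the identity. The kernel of its linearization at $R_{\mathbb T}$ is spanned by $\mathrm{Re}\,\Phi e^{i\mathbf k\cdot\mathbf x}$. The transversality condition holds, because

$$\partial_\lambda a_\lambda(\Phi,\Psi)=-d(\Phi,\Psi)/\lambda_k,\qquad d(\Phi,\Psi)=d(\Phi,\Phi)+O(\delta)\ge c .$$

The theorem on bifurcation from a simple eigenvalue [13] therefore yields a curve of solutions

$$X=y\,\mathrm{Re}\,\Phi e^{i\mathbf k\cdot\mathbf x}+o(y),\qquad R\to R_{\mathbb T}\quad(y\to0).$$

By (a), they have $R>R_{\mathbb T}$ for small $y\ne0$. By (b), they obey $N-1\le C\epsilon$.

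For the lower bound, (4.20) gives $D_s\le C\epsilon D$ in any stationary state. The $\mathbf k$-component of $\dot A=0$, together with (4.13b), gives

$$(\tau_k-1)\,|d(X_{\mathbf k},\Psi)|\le\langle|\mathcal N_A|\rangle\le C\left(\sqrt{DD_s}+D_s\right)\le C\sqrt\epsilon\,D .$$

For small $y$ the left side is at least $c\epsilon\sqrt D$, so $\epsilon\le CD$. Since $(w_k,h_k)\ge c$, we also have $N-1\ge cD$ for small $y$. This proves (c) and completes the proof of the main result.

## V. COMPARISON WITH THE GALERKIN MODEL

### A. Linear properties

The model of Ref. [1] predicts that the oscillatory instability retreats as $Q$ grows. Equation (4.7) shows for the full equations that it no longer precedes the stationary one once (1.2) holds.

This could not be inferred by extrapolating the model. At $k=k_c^0$, its reduced stationary threshold, Eq. (4.12) of Ref. [1], tends to $(1-8/\pi^2)/(1+\psi)$ as $Q\to\infty$. The exact threshold (3.2) instead tends to zero like $1708/[Q\psi^2(1+\psi)]$.

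### B. Nonlinear properties

The model's change to a forwards bifurcation is confirmed at large $Q$, in a stronger form. No stationary, traveling, localized, or chaotic convection exists at or below threshold.

Reference [1] also reports, for $Q\le20$, that the curves of flow intensity and of $N-1$ flatten as $Q$ grows. By (c), the initial slope $dN/dR$ is of order $1/R_{\mathbb T}$, and so it grows in proportion to $Q$ at fixed $\psi\neq0$. The flattening of the heat-current curve therefore cannot persist. That of the flow intensity does: in the original units, $\langle\mathbf u^2\rangle$ is of order $\epsilon/n^2$ on the roll branch, so its initial slope decreases like $1/Q$.

The range of the main result should be kept in mind. The value of $Q$ that this proof requires in (1.2) lies far above the estimate $Q\lesssim40$ for real gases [1,2]. In that range, absence of hysteresis is established only on and near $Q\psi=1$. The tricritical lines of Ref. [1] are not located.

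The bound (3.6), however, applies everywhere. For $L=1$, $Q=20$, and any $\sigma$, linear interpolation of $\Gamma$ from Table I of Ref. [1] gives:

| $\psi$ | $-0.5$ | $-0.25$ | $0.05$ | $0.1$ | $0.25$ |
|---|---|---|---|---|---|
| $R_E/R_c$ | 0.749 | 0.765 | 1 (exact) | 0.990 | 0.965 |

## VI. SUMMARY

We have determined the global stability of conduction in binary mixtures with a strong Dufour effect, using the full field equations and realistic boundary conditions.

*LINEAR PROPERTIES* — (1) After rescaling, the linearized problem departs from symmetry only through the parameter $\delta$ of (1.1). (2) This parameter vanishes for $Q\psi=1$ and for $Q\to\infty$. (3) Under the conditions (4.1), the first instability is stationary.

*NONLINEAR PROPERTIES* — (1) For all parameters, conduction is globally stable below the threshold (3.6), which is given by the stationary scaling function at the shifted argument $p+\delta^2/4$. (2) Under (4.1), and in particular for all $Q$ obeying (1.2), global stability extends exactly to the stationary threshold, however large the cell. (3) Just above that threshold, every solution has $N-1\le C\epsilon$, and forwards bifurcating rolls attain this order. The onset of convection is then continuous and free of hysteresis.

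## APPENDIX A: VARIATIONAL INEQUALITIES

For $G=G_D$ or $G_N$,

$$(w,Gw)=\max_v\left[2\,\mathrm{Re}(w,v)-\|v'\|^2-k^2\|v\|^2\right].$$

The maximum runs over $H^1_0$ for $G_D$ and over $H^1$ for $G_N$. Hence $0\le G_D\le G_N$, and $|(w,v)|^2\le(w,Gw)(\|v'\|^2+k^2\|v\|^2)$ for admissible $v$. The latter gives (3.4).

Let $\bar w=\int w\,dz$. Two integrations by parts give

$$\bar w=\int w''\left(\frac{z^2}2-\frac1{24}\right)dz,\qquad\text{so}\qquad|\bar w|^2\le\frac{\|w''\|^2}{720}.$$

The number 720 is the familiar long-wave threshold [1,4]. Since $w$ takes equal values at the plates, Wirtinger's inequality gives $\|w-\bar w\|^2\le\|w'\|^2/4\pi^2$. On functions of zero mean, $G_N\le(\pi^2+k^2)^{-1}$. Therefore

$$k^2(w,G_Nw)\le\frac{\|w''\|^2}{720}+\frac{k^2\|w'\|^2}{4\pi^4}.$$

Now $k^2\|w\|_k^2=\|w''\|^2+2k^2\|w'\|^2+k^4\|w\|^2$ and $4\pi^4>360$. This proves (3.3a).

If $\bar w=0$, then

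$$\|w''-k^2w\|\,\|w\|\ge\|w'\|^2+k^2\|w\|^2\ge(4\pi^2+k^2)\|w\|^2 .$$

With $y=k^2/\pi^2$ it follows that

$$\frac{\|w\|_k^2}{(w,G_Nw)}\ge\pi^4\,\frac{(4+y)^2(1+y)}y\ge48\pi^4>4675,$$

because $(4+y)^2(1+y)-48y=y^3+(3y-4)^2\ge0$. This is (3.3b).

Finally, (3.3c) follows from (3.3a) and the bounds $G_D\le\pi^{-2}$, $G_N\le k^{-2}$, and $\|w\|_k^2\ge\max(\pi^4/k^2,\,k^2)\,\|w\|^2$.

---

[1] St. Hollinger and M. Lücke, Phys. Rev. E **52**, 642 (1995); arXiv:patt-sol/9505002.

[2] W. Hort, S. J. Linz, and M. Lücke, Phys. Rev. A **45**, 3737 (1992).

[3] G. W. T. Lee, P. Lucas, and A. Tyler, J. Fluid Mech. **135**, 235 (1983).

[4] D. Gutkowicz-Krusin, M. A. Collins, and J. Ross, Phys. Fluids **22**, 1443 (1979); E. Knobloch and D. R. Moore, Phys. Rev. A **37**, 860 (1988).

[5] St. Hollinger and M. Lücke, Phys. Rev. E **57**, 4238 (1998); B. Huke, M. Lücke, P. Büchel, and Ch. Jung, J. Fluid Mech. **408**, 121 (2000).

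[6] J. Liu and G. Ahlers, Phys. Rev. E **55**, 6950 (1997).

[7] D. D. Joseph, *Stability of Fluid Motions* (Springer, 1976); B. Straughan, *The Energy Method, Stability, and Nonlinear Convection*, 2nd ed. (Springer, 2004). For threshold estimates in salted layers via auxiliary Bénard problems, see S. Rionero, Rend. Lincei Mat. Appl. **28**, 229 (2017).

[8] P. J. Goulart and S. Chernyshenko, Physica D **241**, 692 (2012); F. Fuentes, D. Goluskin, and S. Chernyshenko, Phys. Rev. Lett. **128**, 024502 (2022); D. Darrow, E. Carlson, and D. Goluskin, arXiv:2606.18232 (2026).

[9] G. Schneider, Z. Angew. Math. Phys. **45**, 433 (1994); A. Mielke and G. Schneider, Nonlinearity **8**, 743 (1995).

[10] C. R. Doering and P. Constantin, Phys. Rev. E **53**, 5957 (1996).

[11] R. Temam, *Navier–Stokes Equations* (North-Holland, 1977).

[12] S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability* (Clarendon, 1961).

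[13] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971).
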